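\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\pr}{\mathrm{pr}}
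\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\git}{/\!\!/}

\title[Integral topological K-theory of quasi-BPS categories]{Integral topological K-theory of quasi-BPS categories of symmetric quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\u{a}durariu and Toda computed the rational topological K-theory of quasi-BPS categories in terms of BPS cohomology. We prove an integral form of their theorem for every symmetric quiver, potential, dimension vector and weight, without inverting any prime. The relative topological K-theory has a canonical filtration whose graded pieces are monodromy invariant BPS sheaves with integer coefficients. This gives a spectral sequence from integral BPS cohomology to K-theory. The spectral sequence does not degenerate in general. We show that it degenerates and splits at all primes above an explicit bound, which is optimal up to a factor of about two. We also show that the integral K-groups, including their torsion, depend on the weight only through an associated set of partitions.
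\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $(Q,W)$ be a symmetric quiver with potential and let $d$ be a dimension vector. Write $\X(d)\to X(d)$ for the stack of representations of $Q$ of dimension $d$ and its good moduli space. The BPS invariant of $(Q,W)$ has two refinements. The cohomological one is the BPS sheaf of Davison--Meinhardt \cite{DM}, obtained by applying the vanishing cycle functor of $\Tr W$ to the intersection complex of $X(d)$. The categorical one is the quasi-BPS category
\[\bS(d;\delta)=\MF(\M(d;\delta),\Tr W)\]
of P\u{a}durariu \cite{P}. Here $\delta$ is a real weight and $\M(d;\delta)\subset D^b(\X(d))$ is the category of \v{S}penko--Van den Bergh \cite{SVdB}.

The main theorem of P\u{a}durariu--Toda \cite[Theorem 1.2]{PT} compares the two refinements using Blanc's topological K-theory \cite{Bl}. It gives isomorphisms
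\begin{equation}\label{eq:PT}
\mathrm{gr}_\ell\,\Kt_i(\bS(d;\delta))_\Q\cong H^{\dim\X(d)-2\ell-i+1}\big(X(d),\BPS^{\inv}_{d,\delta}\big)_\Q .
\end{equation}
The complex $\BPS_{d,\delta}$ is a sum of shifted symmetric products of BPS sheaves, indexed by a set $S^d_\delta$ of partitions of $d$. The superscript $\inv$ denotes the cone of $1-\T$, where $\T$ is the monodromy.

Both sides of \eqref{eq:PT} have natural integral forms. The proof of \eqref{eq:PT} goes through the Chern character and the decomposition theorem, and so it loses all torsion. In this paper we determine how the two integral forms are related.

\subsection{The main result}
For a partition $A$ of $d$ of length $\ell(A)$, let $X_A^\circ\subset X(d)$ be the locus of direct sums of pairwise non-isomorphic simple representations whose dimension vectors are the parts of $A$. It carries a sign local system $L_A$ of rank one over $\Z$. Let $\IC_A$ be its intersection complex and let $\BPS_A$ be the perverse sheaf of vanishing cycles of $\IC_A$, both with integer coefficients. We set
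\[\BPS_{d,\delta}:=\bigoplus_{A\in S^d_\delta}\BPS_A[-\ell(A)].\]
Its rationalization is the complex used in \cite{PT}; see Subsection~\ref{sub:BPS}. For $n\in\Z$, put
\[S^d_\delta(n):=\{A\in S^d_\delta\mid \ell(A)+\dim\X(d)\equiv n \bmod 2\}.\]

Let $\K_{X(d)}(-)$ denote the relative topological K-theory of Moulinos \cite{Mo}. It takes values in sheaves of spectra on $X(d)$. Constructible sheaves of spectra carry a perverse t-structure, whose heart is the usual category of perverse sheaves of abelian groups.

\begin{thm}\label{thm:main}
Let $(Q,W)$ be a symmetric quiver with potential, and let $d$ and $\delta$ be arbitrary.

\emph{(i)} For every $n\in\Z$ there is an isomorphism of perverse sheaves of abelian groups
\[\pH^n\big(\K_{X(d)}(\M(d;\delta))\big)\cong\bigoplus_{A\in S^d_\delta(n)}\IC_A .\]

\emph{(ii)} The sheaf of spectra $\K_{X(d)}(\bS(d;\delta))$ has a canonical filtration whose $n$-th graded piece is $\bigoplus_{A\in S^d_\delta(n)}\BPS^{\inv}_A[-n-1]$. There is a convergent spectral sequence
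\begin{equation}\label{eq:ss}
E_2^{m,n}=\bigoplus_{A\in S^d_\delta(n)}H^{m-1}\big(X(d),\BPS_A^{\inv}\big)\Longrightarrow \Kt_{-m-n}(\bS(d;\delta)),
\end{equation}
concentrated in the columns $-\dim X(d)\leq m\leq 1$.
\end{thm}

Over $\Q$ the filtration splits. This recovers the sheaf-theoretic and numerical statements of \cite{PT}, which we do not use. When $S^d_\delta=\{d\}$, the rationalized filtration is the one in \eqref{eq:PT}, and the identification of its graded pieces is the cycle map; see Remark~\ref{rmk:cycle}.

\subsection{Degeneration}
For a quiver with one vertex and $d=1$, \eqref{eq:ss} is an ordinary Atiyah--Hirzebruch spectral sequence. One therefore cannot expect \eqref{eq:PT} to hold verbatim over $\Z$. We show that the comparison does hold at all large primes, uniformly in the potential and the weight.

\begin{thm}\label{thm:deg}
Let $p$ be a prime with $\dim X(d)<2p-3$. For all $W$ and $\delta$, the spectral sequence \eqref{eq:ss} degenerates at $E_2$ after localization at $p$, and
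\[\Kt_i(\bS(d;\delta))_{(p)}\cong\bigoplus_{\ell\in\Z}H^{\dim\X(d)-2\ell-i+1}\big(X(d),\BPS^{\inv}_{d,\delta}\big)_{(p)}.\]
\end{thm}

For every prime $p$, this isomorphism fails in an example with $\dim X(d)=4p+4$; see Proposition~\ref{prop:lens}. We do not know the exact threshold. For the zero potential and $S^d_\delta=\{d\}$, we determine the bad odd primes exactly. Below, $\chi$ is the Euler form of $Q$, and intersection cohomology is graded so that it starts in degree zero.

\begin{thm}\label{thm:zero}
Suppose that $S^d_\delta=\{d\}$ and that $Q$ has a simple representation of dimension $d$. Then $\Kt_1(\M(d;\delta))=0$ and $\Kt_0(\M(d;\delta))$ is free. Let $p$ be a prime.

\emph{(i)} If $p\nmid\gcd(d)$, then $\IH^*(X(d),\Z_{(p)})$ is free, is concentrated in even degrees, and is the associated graded of $\Kt_0(\M(d;\delta))_{(p)}$.

\emph{(ii)} Suppose that $p\mid\gcd(d)$. If $p=2$, suppose also that $\chi(d/2,d/2)$ is even. Then $\IH^{\mathrm{odd}}(X(d),\Z)$ has non-zero $p$-torsion.
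\end{thm}

In case (ii), the rational comparison \cite[Theorem 1.4]{PT} is false over $\Z_{(p)}$ for every choice of filtration. Thus the spectral sequence in Theorem~\ref{thm:main} cannot be replaced by an isomorphism.

\subsection{Weight-independence}
By \eqref{eq:PT}, the rank of $\Kt_i(\bS(d;\delta))$ depends only on $S^d_\delta$; compare \cite[Corollary 1.8]{PT}. The integral analogue does not follow formally from Theorem~\ref{thm:main}. Indeed, over the simple locus $\M(d;\delta)$ is twisted by a Brauer class which varies with $\delta$. Nevertheless, the analogue is true.

\begin{thm}\label{thm:weight}
If $S^d_\delta=S^d_{\delta'}$, then for every potential $W$ and every $i\in\Z$ there is an isomorphism of abelian groups
\[\Kt_i(\bS(d;\delta))\cong\Kt_i(\bS(d;\delta')).\]
\end{thm}

The isomorphisms in Theorems~\ref{thm:deg} and~\ref{thm:weight} depend on choices.

\subsection{Main ingredients used in the proof}
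Near each point of $X(d)$ we construct a quadratic function. Its vanishing cycle functor is exact on perverse sheaves of abelian groups. By Kn\"orrer periodicity, this functor sends $\K_{X(d)}(\M(d;\delta))$ either to zero or to the constant sheaf $KU$ on a smooth subvariety. Since the rank is at most one, the decomposition theorem over $\Q$ forces a decomposition of each perverse cohomology sheaf over $\Z$. The same functors let us compute the action of suitably corrected Adams operations. This gives Theorems~\ref{thm:deg} and~\ref{thm:weight}.

The idea of testing sheaves on good moduli spaces against local quadratic functions comes from the proof of cohomological integrality by Bu--Davison--Ib\'a\~nez N\'u\~nez--Kinjo--P\u{a}durariu \cite{BDIKP}. The compatibility of Kn\"orrer periodicity with quasi-BPS categories is due to P\u{a}durariu--Toda \cite{PTq}. The relation between matrix factorizations and vanishing cycles in K-theory is due to Blanc--Robalo--To\"en--Vezzosi \cite{BRTV}; see also \cite{BD}. The use of Adams operations to bound differentials is classical, and our correction factor is a cannibalistic class in the sense of Bott and Adams \cite{Ad}.

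\subsection{Related work}
The comparison of noncommutative resolutions with rational intersection cohomology began in \cite{P2}. For Higgs bundles, Groechenig--Shen \cite{GS} and P\u{a}durariu--Toda \cite{PTH} obtained integral equivalences of K-theory spectra in situations where they prove that the K-groups are torsion free. Hone--Williamson \cite{HW} proposed a definition of intersection K-theory using summands of direct images of $KU$. Zhou--Zhu \cite{ZZ} proved an integral factorization of preprojective K-theoretic Hall algebras into K-groups of quasi-BPS categories. Bu--P\u{a}durariu--Toda \cite{BPT} constructed semiorthogonal decompositions into window categories for general stacks, leaving aside the comparison with BPS cohomology. We know of no earlier comparison of quasi-BPS categories with integral BPS cohomology.

\subsection{Plan of the paper}
Sections~\ref{sec:pre} and~\ref{sec:quiver} contain background on sheaves of spectra and on quivers. In Section~\ref{sec:MF} we express the K-theory of matrix factorizations by vanishing cycles. Section~\ref{sec:local} contains the local computation, and Section~\ref{sec:main} the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:deg} and~\ref{thm:weight} are proved in Section~\ref{sec:adams}. Section~\ref{sec:ex} treats small primes.

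\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
Varieties are complex and quasi-projective, and sheaves are taken in the analytic topology. All dg-categories are pretriangulated and idempotent complete; in particular, quotient categories are idempotent completed. We write $\beta\in\pi_2KU$ for the Bott element. Pushforwards of constructible sheaves along closed immersions are omitted from the notation.

\subsection{Constructible sheaves of spectra}
For a sheaf of spectra $F$ on a variety $B$, put $\mathcal{H}^n(F)=\pi_{-n}F$ and $H^n(B,F)=\pi_{-n}\Gamma(B,F)$. We call $F$ \emph{constructible} if there is one algebraic stratification along which all $\mathcal{H}^n(F)$ are locally constant with finitely generated stalks.

We regard complexes of abelian sheaves as sheaves of Eilenberg--MacLane spectra. The functors $h^*$, $h_*$, $i^!$ (for an immersion $i$) and nearby cycles commute with this forgetful functor, and they have bounded amplitude. By Postnikov truncation, their usual properties therefore carry over. They preserve constructibility and satisfy proper and smooth base change. On constructible objects they commute with the localizations $(-)_{(p)}$ and $(-)_\Q$.

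Gluing along strata $i_S\colon S\to B$ as in \cite[\S1.4]{BBD} defines the perverse t-structure:
\begin{align*}
F\in{}^pD^{\leq0}&\iff \mathcal{H}^n(i_S^*F)=0\text{ for all }S\text{ and }n>-\dim S,\\
F\in{}^pD^{\geq0}&\iff \mathcal{H}^n(i_S^!F)=0\text{ for all }S\text{ and }n<-\dim S.
\end{align*}
It differs from the standard t-structure by a bounded amount. In particular, a map which is an isomorphism on all $\pH^n$ is an equivalence.

\subsection{Nearby and vanishing cycles}
Let $f$ be a regular function on $B$. Let $\iota$ be the inclusion of its zero locus and $j$ the inclusion of the complement. Set
\[\phi_fF:=\mathrm{fib}(\iota^*F\to\psi_fF),\qquad \phi_f^\T F:=\mathrm{fib}(1-\T\colon\phi_fF\to\phi_fF).\]
In the notation of \cite{PT}, these are $\varphi_f[-1]$ and $\varphi_f^{\inv}[-2]$. Note that $\phi_fF=F$ if $f$ vanishes on the support of $F$.

\begin{lemma}\label{lem:perv}
\emph{(i)} The heart of the perverse t-structure is the category $\mathrm{Perv}(B,\Z)$ of perverse sheaves of abelian groups.

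\emph{(ii)} The functor $\phi_f$ is t-exact.

\emph{(iii)} There is a natural cofibre sequence
\[\iota^*F[-2]\xrightarrow{\ \theta\ }\iota^!F\longrightarrow\phi_f^\T F,\]
where $\theta$ is multiplication by the pullback under $f$ of a generator of the second stable cohomotopy group of $(\C,\C^*)$.
\end{lemma}

\begin{proof}
(i) The forgetful functor is t-exact and conservative, with left adjoint $-\otimes H\Z$. The cofibre of the unit map of $H\Z$ is $1$-connected. So for $F$ in the heart, the cofibre of $F\to F\otimes H\Z$ lies in ${}^pD^{\leq-2}$, and $F\cong\pH^0(F\otimes H\Z)$. The induced adjunction between the hearts is therefore an equivalence.

(ii) By (i) and bounded amplitude, this reduces to t-exactness for complexes of abelian groups \cite[Chapter 6]{Sch}.

(iii) The fibre of $1-\T$ on $\psi_fF$ is $\iota^*j_*j^*F$. Hence there is a cofibre sequence
\begin{equation}\label{eq:wang}
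\phi_f^\T F\to\iota^*F\oplus\iota^*F[-1]\to\iota^*j_*j^*F,
\end{equation}
in which the second map is given by the action of the cochains of $\C^*$. Now cancel the summand $\iota^*F$ using the cofibre sequence $\iota^!F\to\iota^*F\to\iota^*j_*j^*F$.
\end{proof}

\section{Review of quasi-BPS categories and BPS sheaves}\label{sec:quiver}

In this section we fix notation for quivers, list the results on quasi-BPS categories that we use, and define integral BPS sheaves.

\subsection{Quivers}
Let $Q=(I,E)$ be a symmetric quiver. Its Euler form
\[\chi(e,e')=\sum_{a\in I}e^ae'^a-\sum_{(a\to b)\in E}e^ae'^b\]
is symmetric. Put $|e|=\sum_ae^a$. Fix a non-zero $d\in\mathbb{N}^I$ and discard the vertices with $d^a=0$. We write
\[G=\prod_{a\in I}GL(d^a),\qquad \X=\X(d)=R/G,\qquad X=X(d)=R\git G,\]
where $R$ is the space of representations. Then $\dim\X=-\chi(d,d)$. If simple representations of dimension $d$ exist, then $\dim X=1-\chi(d,d)$.

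For a large integer $\alpha$, let $Y$ be the moduli space of representations equipped with $\alpha$ vectors at each vertex which together generate the representation. It is a smooth variety with a paving by affine spaces \cite{ER}. The map $Y\to\X$ is smooth and surjective, and the map $\pi\colon Y\to X$ is projective.

\subsection{Quasi-BPS categories}
A real character $\delta=\sum_a\delta^a\det_a$ of $G$ defines a linear form $\delta(e)=\sum_a\delta^ae^a$ on $\Z^I$. For a cocharacter $\lambda$ of $G$, put
\[n_\lambda=\langle\lambda,\det R^{\lambda>0}\rangle-\langle\lambda,\det\mathfrak{g}^{\lambda>0}\rangle.\]
The category $\M=\M(d;\delta)\subset D^b(\X)$ is generated by the vector bundles $\Gamma\otimes\cO$, where $\Gamma$ is a representation of $G$ all of whose weights $w$ satisfy
\begin{equation}\label{eq:window}
|\langle\lambda,w-\delta\rangle|\leq n_\lambda/2
\end{equation}
for all cocharacters $\lambda$ of the maximal torus. This is equivalent to the definition by a polytope \cite[Lemma 2.10]{PTq}. We use the following two facts.

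\begin{itemize}
\item[(M1)] An object of $D^b(\X)$ lies in $\M$ if and only if, for every $y\in R$ and every cocharacter $\lambda$ fixing $y$, the $\lambda$-weights of its derived fibre at $y$ satisfy \eqref{eq:window}. See \cite[Corollary 3.11]{PTq} and \cite[\S3.7]{PT}.
\item[(M2)] The pullback $\M\to D^b(Y)$ is fully faithful. Both this functor and the inclusion $\M\subset D^b(\X)$ have $X$-linear right adjoints, which we denote by $\pr$. See \cite[Theorem 1.1]{P} and \cite[\S3.9]{PT}.
\end{itemize}

The quasi-BPS category $\bS(d;\delta)\subset\MF(\X,\Tr W)$ is generated by the matrix factorizations whose terms are direct sums of the above vector bundles.

\subsection{Sets of partitions}
Partitions of $d$ are unordered. Since $\chi(e,e)$ is additive in $e$ modulo $2$, the formula
\[\eta_\delta(e):=\delta(e)+\tfrac12\chi(e,d-e)\]
defines a homomorphism $\eta_\delta\colon\Z^I\to\mathbb{R}/\Z$. Let $S^d_\delta$ be the set of partitions of $d$ all of whose parts lie in the kernel of $\eta_\delta$.

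This is the set defined in \cite[\S8.1]{PT}. Indeed, suppose that $\lambda$ has weights $\lambda_1>\dots>\lambda_l$ on blocks of dimensions $d_1,\dots,d_l$. Then $n_\lambda/2+\langle\lambda,\delta\rangle$ is a linear form in the $\lambda_i$, and its coefficients are congruent to $\eta_\delta(d_i)$ modulo $\Z$.

\subsection{Local structure}\label{sub:luna}
We stratify $X$ by representation type. The strata are smooth and connected \cite{LBP}. Let $x\in X$ correspond to $\bigoplus_{i=1}^lE_i^{\oplus m_i}$, where the $E_i$ are pairwise non-isomorphic simple representations of dimensions $d_i$. The Ext-quiver $Q_x$ has $b_{ij}$ arrows from $i$ to $j$, where
\[b_{ii}=1-\chi(d_i,d_i),\qquad b_{ij}=-\chi(d_i,d_j)\quad(i\neq j).\]
It is symmetric. Let $\X_x=R_x/G_x\to X_x$ be its stack of representations of dimension $(m_i)$, where $G_x=\prod_iGL(m_i)\subset G$. Let $\M_x\subset D^b(\X_x)$ be the category attached to $\delta|_{G_x}$, and let $Y_x$ be the corresponding framed moduli space.

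By Luna's slice theorem \cite{LBP}, there are an affine open neighbourhood $U\subset X_x$ of $0$ and an \'etale map $\nu\colon U\to X$ with $\nu^{-1}(x)=\{0\}$, together with an isomorphism
\[\X_U:=\X\times_XU\cong\X_x\times_{X_x}U.\]
It identifies $\Gamma\otimes\cO$ with $\Gamma|_{G_x}\otimes\cO$, and it is compatible with the strata. The stratum of $x$ corresponds to $R_x^{G_x}=\A^s$, where $s=\sum_ib_{ii}$. The factor $\A^s$ splits off from the stratified space $X_x$ and from the map $Y_x\to X_x$.

\begin{lemma}\label{lem:luna}
After shrinking $U$, the base changes $\M_U$ and $\M_{x,U}$ of $\M$ and $\M_x$ to $\X_U$ coincide.
\end{lemma}

\begin{proof}
We have $R-\mathfrak{g}=R_x-\mathfrak{g}_x$ as virtual representations of $G_x$. So the two quivers give the same number $n_\lambda$ for each cocharacter of $G_x$, and $\M_U\subset\M_{x,U}$.

Conversely, let $\mathcal{V}$ be one of the finitely many irreducible generators of $\M_{x,U}$. Let $K$ be the Koszul complex on generators of the maximal ideal of $0\in U$. The object $\mathcal{V}\otimes K$ is supported over $0$, so it is the pullback of an object of $D^b(\X)$ supported over $x$. That object lies in $\M$ by (M1). Thus $\mathcal{V}\otimes K\in\M_U$, and the cone $C$ of $\pr(\mathcal{V})\to\mathcal{V}$ satisfies $C\otimes K=0$. The image in $U$ of the support of $C$ is closed and does not contain $0$, so we can remove it.
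\end{proof}

\subsection{Integral BPS sheaves}\label{sub:BPS}
For a partition $A=(d_1,\dots,d_l)$ of $d$, let $X_A^\circ$ be the stratum with these dimensions $d_i$ and with all $m_i=1$. It may be empty. If it is not empty, its dimension is
\[s_A=\sum_i(1-\chi(d_i,d_i))\equiv\ell(A)+\dim\X\pmod2.\]
Numbering the summands gives a Galois cover of $X_A^\circ$, whose group $\mathfrak{S}_A$ permutes equal parts. Let $L_A$ be the rank one local system over $\Z$ on which a transposition of two parts equal to $e$ acts by $(-1)^{\chi(e,e)}$.

\begin{defn}
Let $\IC_A\in\mathrm{Perv}(X,\Z)$ be the intermediate extension of $L_A[s_A]$, or zero if $X_A^\circ$ is empty. Put
\[\BPS_A:=\phi_{\Tr W}\IC_A,\qquad\BPS_A^{\inv}:=\mathrm{Cone}(1-\T)=\phi^\T_{\Tr W}\IC_A[1].\]
\end{defn}

The direct sum maps are finite, and the generic stalk of $\IC_{X(e)}[-1]$ lies in degree $\chi(e,e)$. By the Koszul sign rule, $(\IC_A)_\Q[-\ell(A)]$ is therefore the product of symmetric powers of the complexes $\IC_{X(e)}[-1]$ which is denoted by $\mathrm{P}_A$ in \cite{PT}. So our sheaves rationalize to the ones used there.

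\section{Topological K-theory of categories of matrix factorizations}\label{sec:MF}

In this section we prove an integral and functorial form of the comparison between matrix factorizations and vanishing cycles from \cite{BRTV} and \cite[\S6]{PT}.

\subsection{Relative topological K-theory}
Let $\cC$ be a $\Perf(B)$-linear category. The sheaf of $KU$-modules $\K_B(\cC)$ is the Betti realization of the motivic spectrum which represents $B_1\mapsto KH(\cC\otimes_B\Perf(B_1))$ on smooth $B$-schemes; see \cite[\S7]{Mo} and \cite[\S3]{BRTV}. We use the following properties.

\begin{itemize}
\item[(K1)] The functor $\K_B$ is lax monoidal, sends exact sequences to cofibre sequences, and commutes with \'etale base change. For $B$ a point it is $\Kt$. For a morphism $\rho\colon B\to B'$ there is a natural map $\K_{B'}(\cC)\to\rho_*\K_B(\cC)$.
\item[(K2)] For a quasi-projective morphism $h\colon Z\to B$, this map gives $\K_B(\Perf(Z))\simeq h_*KU_Z$; see \cite{Mo} and \cite[\S4.4]{PT}. The same holds for a derived scheme $Z$, because $KH$ depends only on the classical truncation \cite{LT}.
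\end{itemize}

Let $B$ be affine. We call $\cC$ \emph{geometric} if it is a $B$-linear retract of $D^b(Y')$ for a smooth variety $Y'$ which is projective over $B$. In that case $\K_B(\cC)$ is constructible by (K2). The category $\M$ is geometric over $X$ by (M2).

\subsection{Matrix factorizations}
Let $f$ be a regular function on $B$ with derived zero locus $B_0$. Let $\cC^{\mathrm{coh}}$ be the category of modules in $\cC$ over the Koszul algebra $\cO_{B_0}$. Let $\cC^{\mathrm{perf}}=\cC\otimes_B\Perf(B_0)$ be its subcategory generated by free modules, and put
\[\MF(\cC,f):=\cC^{\mathrm{coh}}/\cC^{\mathrm{perf}}.\]
This construction is functorial for $B$-linear functors and preserves adjunctions. For $\cC=D^b(\X)$ it gives the singularity category of the derived zero locus, which is $\MF(\X,f)$. For $\cC=\M$ and $f=\Tr W$ it gives $\bS(d;\delta)$; see \cite[\S2.6]{PT0}.

\begin{prop}\label{prop:MF}
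Let $\cC$ be geometric over $B$ and let $\rho\colon B\to B'$ be a morphism. There are equivalences, natural in $\cC$,
\[\K_{B'}(\cC)\simeq\rho_*\K_B(\cC),\qquad \K_{B'}(\MF(\cC,f))\simeq\rho_*\phi_f^\T\K_B(\cC).\]
The second sends the class of an object of $\cC^{\mathrm{coh}}$ to the image, under $\iota^!\to\phi_f^\T$, of its class with supports in $B_0$.
\end{prop}

\begin{proof}
The lax monoidal structure and the forgetful functor $\cC^{\mathrm{coh}}\to\cC$ give natural maps
\begin{gather*}
\iota^*\K_B(\cC)=\K_B(\cC)\otimes_{KU}\K_B(\Perf(B_0))\to\K_B(\cC^{\mathrm{perf}}),\\
\K_B(\cC^{\mathrm{coh}})\to\iota^!\K_B(\cC).
\end{gather*}
The second map exists because its source is supported on $B_0$. We claim that both maps are equivalences, and that so is $\K_{B'}\to\rho_*\K_B$ on each of $\cC$, $\cC^{\mathrm{perf}}$ and $\cC^{\mathrm{coh}}$.

These claims pass to retracts, so we may take $\cC=D^b(Y')$. Then $\cC^{\mathrm{perf}}=\Perf(Y'_0)$ and $\cC^{\mathrm{coh}}=D^b(Y'_0)$, where $Y'_0$ is the derived zero locus of $f$. The first map is an equivalence by (K2) and proper base change. Quillen's localization theorem, applied after base change to each smooth $B$-scheme, gives a cofibre sequence
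\[\K_B(D^b(Y'_0))\to\K_B(D^b(Y'))\to\K_B(D^b(Y'\setminus Y'_0)).\]
The same holds over $B'$. Together with (K2), these sequences prove the remaining claims.

The category $\cC$ acts on the inclusion $\Perf(B_0)\subset\Perf(B)^{\mathrm{coh}}$. Hence the map $\K_B(\cC^{\mathrm{perf}})\to\K_B(\cC^{\mathrm{coh}})$ is multiplication by the class of the complex $\cO\xrightarrow{f}\cO$ with supports in $B_0$. This class is the pullback of a generator of $K^0(\C,\C^*)$. Up to sign and Bott periodicity, the map is therefore $\theta$. Taking cofibres and using Lemma~\ref{lem:perv}(iii) completes the proof.
\end{proof}

\section{Vanishing cycles of quadratic functions}\label{sec:local}

In this section we attach an exact functor to each point $x\in X$ and evaluate it on the sheaf $\K:=\K_X(\M)$. We keep the notation of Subsection~\ref{sub:luna}.

\subsection{The quadratic function}
Since $Q_x$ is symmetric, we can write $R_x=R_0\oplus V\oplus V^\vee$, where
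\begin{align*}
R_0&=\A^s\oplus\bigoplus_{b_{ii}\text{ odd}}\mathfrak{sl}(m_i),\\
V&=\bigoplus_{i<j}\Hom(\C^{m_i},\C^{m_j})^{\oplus b_{ij}}\oplus\bigoplus_i\mathfrak{sl}(m_i)^{\oplus\lfloor b_{ii}/2\rfloor}.
\end{align*}
Let $q$ be the function on $X_x$ given by the pairing of $V$ with $V^\vee$. The quotient $Z:=R_0\git G_x$ is an affine space which contains $\A^s$ as a coordinate subspace. It is closed in $X_x$, the function $q$ vanishes on it, and there is a retraction $\rho\colon X_x\to Z$.

For a cocharacter $\lambda$ of $G_x$ we have
\begin{equation}\label{eq:width}
n_\lambda=\sum_{w\text{ a weight of }V}|\langle\lambda,w\rangle|-n'_\lambda,
\end{equation}
where
\[n'_\lambda:=\sum_{b_{ii}\text{ even}}\langle\lambda,\det\mathfrak{gl}(m_i)^{\lambda>0}\rangle\geq0.\]
The sum in \eqref{eq:width} is the length of the smallest interval containing the $\lambda$-weights of $\Lambda^*V$. The centre of that interval is $\frac12\langle\lambda,\det V\rangle$.

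\begin{defn}
Put $\gamma:=\delta|_{G_x}-\frac12\det V$. We call $x$ \emph{active} if $\gamma$ is an integral character and $m_i=1$ whenever $b_{ii}$ is even.
\end{defn}

For $x\in X_A^\circ$, the $i$-th coordinate of $\gamma$ is congruent to $\eta_\delta(d_i)$ modulo $\Z$. So such a point is active if and only if $A\in S^d_\delta$.

For active $x$, put
\[F_x:=\gamma\otimes\cO_{R_0\oplus V}.\]
Its Koszul resolution has terms $\gamma\otimes\Lambda^jV\otimes\cO$, which satisfy \eqref{eq:window} by \eqref{eq:width}. Since $q$ vanishes on $R_0\oplus V$, we have $F_x\in\M_x^{\mathrm{coh}}$.

\subsection{Kn\"orrer periodicity}
The next lemma is a variant of \cite[Proposition 2.14]{PTq}.

\begin{lemma}\label{lem:knorrer}
If $x$ is not active, then $\MF(\M_x,q)=0$. If $x$ is active, there is a $Z$-linear equivalence $\MF(Z,0)\simeq\MF(\M_x,q)$ which sends $\cO_Z$ to $F_x$.
\end{lemma}

\begin{proof}
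Equivariant Kn\"orrer periodicity \cite{Pr,PTq} is a $Z$-linear equivalence
\[\kappa\colon\MF(R_0/G_x,0)\xrightarrow{\sim}\MF(\X_x,q).\]
It is given by pulling back and tensoring with the Koszul factorization of $q$. Thus $\kappa(\gamma\otimes\cO)=F_x$ when $x$ is active, and the restriction of $\kappa(P)$ to $R_0/G_x$ is $P\otimes\Lambda^*V$.

Suppose that $\kappa(P)\in\MF(\M_x,q)$. Replacing $P$ by $P\oplus P[1]$, we may assume that $P$ is a $2$-periodic complex of vector bundles. Let $y$ be a closed point of $R_0/G_x$ with image $z\in Z$. Its stabilizer $L$ is a Levi subgroup of $G_x$. The weights of $H^*(P|_y)\otimes\Lambda^*V$ satisfy \eqref{eq:window}. By \eqref{eq:width}, every weight $w$ of $H^*(P|_y)$ satisfies
\[|\langle\lambda,w-\gamma\rangle|\leq-n'_\lambda/2\]
for all cocharacters $\lambda$ of a maximal torus of $L$. So either $H^*(P|_y)=0$, or $x$ is active and $L$ acts on $H^*(P|_y)$ through $\gamma$.

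Over the completed local ring of $Z$ at $z$, split off contractible summands until the differentials of $P$ vanish at $y$. A vector bundle there is determined by its fibre at $y$. If $x$ is not active, the remaining terms are zero for every $z$, so $P=0$. If $x$ is active, the remaining terms are direct sums of copies of $\gamma\otimes\cO$. Let $h\colon R_0/G_x\to Z$ be the quotient map. It follows that the counit $\gamma\otimes h^*h_*(\gamma^{-1}\otimes P)\to P$ is an isomorphism over every completed local ring, and hence an isomorphism.

Finally, for active $x$ the functor $\gamma\otimes h^*(-)$ is fully faithful. Since $\MF(Z,0)$ is generated by $\cO_Z$, its composition with $\kappa$ lands in $\MF(\M_x,q)$.
\end{proof}

\subsection{The local computation}
Define the t-exact functor
\[\Phi_x:=\phi_q\circ\nu^*\]
from constructible sheaves of spectra on $X$ to those on $U$. For active $x$, let $\xi_x\in H^0(U,\Phi_x\K)$ be the image of the class of $F_x$ under $\iota^!\to\phi_q^\T\to\phi_q$.

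\begin{prop}\label{prop:local}
If $x$ is not active, then $\Phi_x\K=0$. If $x$ is active, then $\xi_x$ defines an equivalence $KU_{Z\cap U}\simeq\Phi_x\K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:luna}, it suffices to compute $\mathcal{F}:=\phi_q\K_{X_x}(\M_x)$.

Let $Y^0\subset Y^+\subset Y_x$ be the preimages of $R_0/G_x\subset(R_0\oplus V)/G_x$. The function $q$ is a submersion outside $Y^0$. Near a point of $Y^0$ there are local coordinates in which
\[q=\sum_ju_jv_j,\qquad Y^0=\{u=v=0\},\qquad Y^+=\{v=0\}.\]
The inclusion of the Milnor fibre into $\{v\neq0\}$ is a homotopy equivalence. Hence the Thom class $[\cO_{Y^+}]$ gives an equivalence $KU_{Y^0}\simeq\phi_qKU_{Y_x}$, and the monodromy is trivial.

By (M2), $\mathcal{F}$ is a monodromy equivariant retract of the direct image of $KU_{Y^0}$. So $\mathcal{F}$ is supported on $Z$, and there are exact sequences
\begin{equation}\label{eq:ses}
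0\to\mathcal{H}^{n-1}(\mathcal{F})\to\mathcal{H}^n\big(\phi_q^\T\K_{X_x}(\M_x)\big)\to\mathcal{H}^n(\mathcal{F})\to0.
\end{equation}
Apply Proposition~\ref{prop:MF} to $\rho\colon X_x\to Z$. It identifies the middle term of \eqref{eq:ses} with $\mathcal{H}^n$ of $\K_Z(\MF(\M_x,q))$. If $x$ is not active, this vanishes by Lemma~\ref{lem:knorrer}.

Let $x$ be active. We have $\K_Z(\MF(Z,0))=KU_Z\oplus KU_Z[-1]$. So for $n=0$ the middle term of \eqref{eq:ses} is the constant sheaf $\Z_Z$, generated by the class of $F_x$. Thus $\xi_x$ generates $\mathcal{H}^0(\mathcal{F})$. The image of $\xi_x$ in the direct image of $KU_{Y^0}$ is the class of the line bundle $\gamma$. This class has infinite order in every stalk, because $Y^0\to Z$ is surjective. Hence $\mathcal{H}^0(\mathcal{F})=\Z_Z\cdot\xi_x$ and $\mathcal{H}^{-1}(\mathcal{F})=0$. The claim follows by Bott periodicity.
\end{proof}

\section{Topological K-theory of quasi-BPS categories}\label{sec:main}

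In this section we prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:luna}, (M2), and the product structure of $Y_x\to X_x$, the sheaf $\K$ is constructible for the stratification by representation type. That stratification is locally trivial. So the perverse sheaves constructible for it form an abelian subcategory which contains all $\pH^n(\K)$. We take subquotients in this subcategory.

\subsection{Supports}
Fix $n$ and put
\[P:=\pH^n(\K),\qquad\Sigma_n:=\{A\in S^d_\delta(n)\mid X_A^\circ\neq\emptyset\}.\]
For each $A\in S^d_\delta$ with non-empty stratum, choose $x\in X_A^\circ$ and write $\Phi_A$, $\xi_A$ for $\Phi_x$, $\xi_x$. In this case $Z=\A^{s_A}$. By Proposition~\ref{prop:local},
\begin{equation}\label{eq:rankone}
\Phi_AP\cong\Z_{Z\cap U}[s_A]\qquad\text{for }A\in\Sigma_n.
\end{equation}

\begin{lemma}\label{lem:support}
Let $C\neq0$ be a subquotient of a finite direct sum of copies of $P$, or of $P_\Q$. Let $S$ be a stratum which is open in the support of $C$. Then $S=X_A^\circ$ for some $A\in\Sigma_n$, and $\Phi_AC\neq0$.
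\end{lemma}

\begin{proof}
Let $x\in S$. Near $0$ the sheaf $\nu^*C$ is supported on $\A^s$, where $q$ vanishes. So $\Phi_xC=\nu^*C\neq0$ near $0$. By exactness, $\Phi_xP\neq0$. By Proposition~\ref{prop:local}, the point $x$ is active, $\dim Z\equiv n\bmod 2$, and $\Phi_xC$ is a subquotient of a constant perverse sheaf on $Z\cap U$.

Suppose that $Z\neq\A^s$, and choose a coordinate $t$ on $Z$ which vanishes on $\A^s$. The exact functor $\phi_t$ kills constant sheaves, but it is the identity on $\Phi_xC$ near $0$. This is a contradiction. So $Z=\A^s$, which means that $m_i=1$ whenever $b_{ii}$ is odd. Since $x$ is active, all $m_i$ equal $1$. Thus $S=X_A^\circ$ with $A\in S^d_\delta$ and $s_A\equiv n\bmod 2$.
\end{proof}

\subsection{The rational decomposition}

\begin{lemma}\label{lem:rational}
We have $\K_\Q\simeq\bigoplus_m\pH^m(\K_\Q)[-m]$ and $P_\Q\cong\bigoplus_{A\in\Sigma_n}(\IC_A)_\Q$.
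\end{lemma}

\begin{proof}
By (M2) and the Chern character, $\K_\Q$ is a retract of $\mathcal{G}=\bigoplus_j\pi_*\Q_Y[2j]$. By the decomposition theorem \cite{BBD}, $\mathcal{G}$ is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple. The composition
\[\bigoplus_m\pH^m(\K_\Q)[-m]\to\bigoplus_m\pH^m(\mathcal{G})[-m]\simeq\mathcal{G}\to\K_\Q\]
is the identity on perverse cohomology. This proves the first claim, and it shows that $P_\Q$ is semisimple. By Lemma~\ref{lem:support} and \eqref{eq:rankone}, we have
\[P_\Q=\bigoplus_{A\in\Sigma_n}\IC(X_A^\circ,L'_A)\]
for local systems $L'_A$ of rank at most one. It remains to show that $L'_A\cong(L_A)_\Q$.

Let $i\colon X_A^\circ\to X$ be the inclusion. If $X_A^\circ$ is not open in the support of a simple perverse sheaf $C$, then $i^!C\to i^*C$ is zero on cohomology sheaves for degree reasons. By the first claim and Bott periodicity, $L'_A$ is therefore the image of
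\[\mathcal{H}^0(i^!\K_\Q)\to\mathcal{H}^0(i^*\K_\Q).\]

Let $x\in X_A^\circ$. The group $G_x$ is a torus, and the weights of $V$ lie in an open half-space. So $V$ lies in the nullcone, and $F_x$ is supported over $\A^{s_A}$. Hence the class $[F_x]\in\mathcal{H}^0(\K_\Q)_x$ lies in the stalk of $L'_A$.

Let $Y_A\subset Y$ be the locus where the underlying representation is semisimple of type $A$. A framing of $\bigoplus_iE_i$ generates it if and only if each of its components is non-zero. So $Y_A\to X_A^\circ$ is a fibre bundle with fibres $\prod_i\mathbb{P}(E_i^{\oplus\alpha})$. Its monodromy permutes the hyperplane classes $h_i$ through $\mathfrak{S}_A$. Restriction to $Y_A$ and the Chern character give a map of local systems from $L'_A$ to the cohomology of these fibres. It sends $[F_x]$ to
\[\mathrm{ch}\Big(\gamma\otimes\sum_j(-1)^j\Lambda^jV\Big)=\pm\exp\Big(\sum_i\delta(d_i)h_i\Big)\prod_{i<j}\Big(2\sinh\frac{h_i-h_j}{2}\Big)^{b_{ij}}.\]
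This class is non-zero for large $\alpha$, so $L'_A$ has rank one. A transposition of two parts equal to $e$ multiplies the class by $(-1)^{\chi(e,e)}$. Hence $L'_A\cong(L_A)_\Q$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $B\in\Sigma_n$. By \eqref{eq:rankone}, $\Phi_BP_\Q$ is simple. Since $\Phi_B(\IC_B)_\Q\neq0$, Lemma~\ref{lem:rational} shows that $\Phi_B(\IC_A)_\Q=0$ for all $A\neq B$ in $\Sigma_n$.

Let $e_A$ be the projector of $P_\Q$ onto $(\IC_A)_\Q$. By constructibility, $\mathrm{End}(P_\Q)=\mathrm{End}(P)_\Q$. So there are an integer $c>0$ and endomorphisms $u_A$ of $P$ which rationalize to $c(1-e_A)$. Put $P_A:=\ker u_A$. On the constant sheaf $\Phi_BP$, the endomorphism $u_A$ acts by an integer. This integer is $0$ if $A=B$ and $c$ otherwise. By exactness,
\begin{equation}\label{eq:diag}
\Phi_AP_A=\Phi_AP,\qquad\Phi_BP_A=0\quad\text{for }B\neq A.
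\end{equation}
So the kernel and the cokernel of $\bigoplus_AP_A\to P$ are killed by every $\Phi_B$. They vanish by Lemma~\ref{lem:support}, and $P=\bigoplus_AP_A$.

By \eqref{eq:diag} and Lemma~\ref{lem:support}, every non-zero subquotient of $P_A$ has support equal to the closure of $X_A^\circ$. Hence $P_A$ is the intermediate extension of its restriction to $X_A^\circ$. By \eqref{eq:rankone}, that restriction is a shifted local system with stalk $\Z$. Its monodromy is determined by its rationalization, so it is $L_A[s_A]$. Thus $P_A\cong\IC_A$.

(ii) By Proposition~\ref{prop:MF}, we have
\[\K_X(\bS(d;\delta))\simeq\phi^\T_{\Tr W}\K,\qquad\Kt(\bS(d;\delta))\simeq\Gamma(X,\phi^\T_{\Tr W}\K).\]
Filter by the sheaves $\phi^\T_{\Tr W}({}^p\tau^{\leq n}\K)$. The graded pieces are given by (i). The variety $X$ is affine, so by Artin vanishing \cite[Chapter 6]{Sch} the cohomology of $\BPS_A$ lies in degrees between $-\dim X$ and $0$. This gives the range of columns. The spectral sequence converges because the functor $\Gamma(X,\phi^\T_{\Tr W}(-))$ has bounded amplitude.
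\end{proof}

In particular, the groups $\Kt_i(\bS(d;\delta))$ are finitely generated.

\begin{remark}
The proof shows that $\IC_A$ has no non-zero subquotient supported on the boundary of $X_A^\circ$. So multiplication by a prime $p$ on $\IC_A$ is injective, and its cokernel is the intersection complex of $L_A\otimes\F_p$. Theorem~\ref{thm:main} therefore also holds for K-theory modulo $p$ and BPS sheaves with coefficients in $\F_p$.
\end{remark}

\section{Adams operations}\label{sec:adams}

In this section we construct maps between the sheaves $\K^\delta:=\K_X(\M(d;\delta))$ and prove Theorems~\ref{thm:deg} and~\ref{thm:weight}. Fix a prime $p$. The letters $A$ and $B$ denote partitions with non-empty strata. For the chosen point $x\in X_A^\circ$, let $T_A=G_x$ be the torus which scales the summands, and put $c_A=\dim V$.

Consider a map of sheaves of spectra $\K^\delta_{(p)}\to\K^{\delta'}_{(p)}$. We have $\Hom(\IC_A,\IC_B)=0$ for $A\neq B$, and $\mathrm{End}(\IC_A)=\Z$. So the induced maps on perverse cohomology are diagonal. For $A\in S^d_\delta\cap S^d_{\delta'}$ and $j\in\Z$, denote by $(A,j)$ the summand $\IC_A$ of $\pH^{s_A-2j}$. The map acts on $(A,j)$ by the scalar $c\in\Z_{(p)}$ for which $\beta^j\xi_A^\delta$ is sent to $c\beta^j\xi_A^{\delta'}$.

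\subsection{Two kinds of operators}

\begin{lemma}\label{lem:tensor}
For a virtual representation $\Gamma$ of $G$ there is a $KU$-linear map $\K^\delta\to\K^{\delta'}$ which acts on each $(A,j)$ by the multiplicity of the character $(\delta'-\delta)|_{T_A}$ in $\Gamma|_{T_A}$.
\end{lemma}

\begin{proof}
By linearity we may assume that $\Gamma$ is a representation. Consider the $X$-linear functor
\[\M(d;\delta)\xrightarrow{\Gamma\otimes-}D^b(\X)\xrightarrow{\pr}\M(d;\delta').\]
By Proposition~\ref{prop:MF}, its effect on $\xi_A$ can be computed on matrix factorizations of $q$. The equivalence $\kappa$ identifies $\MF(\X_x,q)$ with $\MF(Z\times BT_A,0)$. This is an orthogonal sum of copies of $\MF(Z,0)$ indexed by the characters of $T_A$. By Lemma~\ref{lem:knorrer}, the categories for $\delta$ and $\delta'$ are the summands with characters $\gamma$ and $\gamma+\delta'-\delta$. The functor $\pr$ induces the projection onto the second summand. So $F_x^\delta$ is sent to the stated number of copies of $F_x^{\delta'}$.
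\end{proof}

For odd $k$ we have $\eta_{k\delta}=k\eta_\delta$, and so $S^d_\delta\subset S^d_{k\delta}$.

\begin{lemma}\label{lem:adams}
Let $k>0$ be prime to $2p$. There is a map $\K^\delta_{(p)}\to\K^{k\delta}_{(p)}$ which acts on each $(A,j)$ by $k^{j+c_A}$.
\end{lemma}

\begin{proof}
For a self-dual representation $\Gamma$ of $G$, put
\[\vartheta(\Gamma):=\prod_{\pm w}\Big(\frac1k\sum_{t=-(k-1)/2}^{(k-1)/2}e^{tw}\Big).\]
The product is over the non-zero weights of $\Gamma$ up to sign, counted with multiplicity. The expression is Weyl-invariant and has rank one. It therefore defines a unit of $K^0(Y)[1/k]$. Put $\vartheta:=\vartheta(R)/\vartheta(\mathfrak{g})$.

The Adams operation $\psi^k$ is a ring endomorphism of $KU_{(p)}$ with $\psi^k\beta=k\beta$. We take the composition
\[\K^\delta_{(p)}\to\pi_*KU_{Y,(p)}\xrightarrow{\ \vartheta^{-1}\psi^k\ }\pi_*KU_{Y,(p)}\xrightarrow{\pr}\K^{k\delta}_{(p)}.\]

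We compute on $Y\times_XU$. Let $\tau$ be the Thom class of the zero locus of the tautological section of $V^\vee$. The image of $\xi_A^\delta$ is represented by the class $e^{\delta-\frac12\det V}\tau$ with supports in $q^{-1}(0)$. As a representation of $T_A$, the difference $R-\mathfrak{g}$ is the sum of $V\oplus V^\vee$ and a trivial virtual representation. Hence
\[\psi^k\tau=\prod_{w\text{ a weight of }V}\big(1+e^w+\dots+e^{(k-1)w}\big)\,\tau=k^{c_A}\,\vartheta\,e^{\frac{k-1}2\det V}\,\tau.\]
It follows that
\[\vartheta^{-1}\psi^k\big(\beta^je^{\delta-\frac12\det V}\tau\big)=k^{j+c_A}\beta^je^{k\delta-\frac12\det V}\tau.\]
The right hand side represents the image of $k^{j+c_A}\beta^j\xi_A^{k\delta}$. Since $\pr$ is a retraction, the lemma follows.
\end{proof}

\begin{prop}\label{prop:Psi}
Let $A=(d_1,\dots,d_l)\in S^d_\delta\cap S^d_{\delta'}$, and write $d_i=g_ie_i$ with $e_i$ primitive. Let $k>0$ be prime to $2p$, and suppose that $\eta_{\delta'}(e_i)=k\eta_\delta(e_i)$ for all $i$. Then there is a map $\Psi_A\colon\K^\delta_{(p)}\to\K^{\delta'}_{(p)}$ which acts on $(A,j)$ by $k^{j+c_A}$ for all $j$.
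\end{prop}

\begin{proof}
The linear form $\zeta=\delta'-k\delta$ takes integer values on all $e_i$. By Lemmas~\ref{lem:tensor} and~\ref{lem:adams}, it suffices to find a representation $\Gamma$ of $G$ in which $\zeta|_{T_A}$ has multiplicity one.

Merge proportional parts of $A$ to obtain pairwise non-proportional vectors $D_1,\dots,D_t$. For each $u$, the form $\zeta$ is integral on the primitive vector proportional to $D_u$. So there is an integral linear form $\zeta_u$ on $\Z^I$ with $\zeta_u(D_u)=\zeta(D_u)$.

Choose a rational linear form $\epsilon$ for which the slopes $\mu_u=\epsilon(D_u)/|D_u|$ are distinct, and order the vectors so that $\mu_1<\dots<\mu_t$. The form $\epsilon-\mu_u|\cdot|$ vanishes on $D_u$. Add $N(\epsilon-\mu_u|\cdot|)$ to $\zeta_u$ for all $u$, where $N$ is large and sufficiently divisible. Then the coefficients satisfy $\zeta_1^a>\dots>\zeta_t^a$ at every vertex $a$.

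The forms $\zeta_u$ now define a character of the Levi subgroup with blocks $D_1,\dots,D_t$. This character is the highest weight of an irreducible representation $\Gamma$ of $G$, and it restricts to $\zeta|_{T_A}$. Let $\lambda$ be the cocharacter of $T_A$ with weight $-u$ on the block $D_u$. The subspace of $\Gamma$ of maximal $\lambda$-weight is an irreducible representation of the Levi subgroup, so it is the highest weight line. Hence $\zeta|_{T_A}$ occurs exactly once in $\Gamma$.
\end{proof}

\subsection{Weight-independence}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $r$ be the number of partitions in $S^d_\delta=S^d_{\delta'}$ with non-empty stratum. If $r=0$, both sides vanish by Theorem~\ref{thm:main}. So assume $r>0$. Then $\eta_\delta(d)=\eta_{\delta'}(d)=0$. For $0<e<d$, we have $\eta_\delta(e)=0$ if and only if $(e,d-e)\in S^d_\delta$. Hence $\eta_\delta$ and $\eta_{\delta'}$ have the same zeros among the vectors $0\leq e\leq d$.

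Let $A=(g_1e_1,\dots,g_le_l)\in S^d_\delta$ with $e_i$ primitive. The maps
\[(t_i)\mapsto\eta_\delta\Big(\sum_it_ie_i\Big),\qquad(t_i)\mapsto\eta_{\delta'}\Big(\sum_it_ie_i\Big)\]
are characters of the finite group $\prod_i\Z/g_i$. Using representatives $0\leq t_i<g_i$, we see that they have the same kernel. So the second is $k$ times the first, for some $k$ prime to their common order. We may choose $k$ positive and prime to $2p$. Proposition~\ref{prop:Psi} gives a map $\Psi_A$ which acts by a unit on every $(A,j)$.

Choose integer $r\times r$ matrices $M_A$ whose reductions modulo $p$ form a basis of a subfield $\F_{p^r}\subset\mathrm{Mat}_r(\F_p)$. Consider
\[\sum_AM_A\otimes\Psi_A\colon(\K^\delta_{(p)})^{\oplus r}\to(\K^{\delta'}_{(p)})^{\oplus r}.\]
On $(B,j)$ it acts by a linear combination of the $M_A$ in which the coefficient of $M_B$ is a unit. Such a matrix reduces to a non-zero element of $\F_{p^r}$, so it is invertible. The map is therefore an equivalence.

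Applying $\Gamma(X,\phi^\T_{\Tr W}(-))$ gives
\[\Kt_i(\bS(d;\delta))_{(p)}^{\oplus r}\cong\Kt_i(\bS(d;\delta'))_{(p)}^{\oplus r}.\]
This holds for every $p$. The theorem follows from the classification of finitely generated abelian groups.
\end{proof}

\subsection{Degeneration at large primes}
We call two summands $(A,j)$ and $(B,j')$ \emph{separated} if some endomorphism of $\K^\delta_{(p)}$ acts on them by scalars which differ modulo $p$.

\begin{lemma}\label{lem:sep}
Suppose that $\dim X<2p-3$. Then $(A,j)$ and $(B,j')$ are separated unless $A=B$ and $j\equiv j'\bmod(p-1)$.
\end{lemma}

\begin{proof}
We first show that no part of $A$ or $B$ is divisible by $p$. Suppose that $pe$ is a part. It is the dimension of a simple representation, so its support contains an oriented cycle. Take direct sums of $p$ simple representations supported on a minimal cycle, together with vertex simples. They form a family of dimension $p$ in $X(pe)$. So $1-p^2\chi(e,e)=\dim X(pe)\geq p$, which forces $\chi(e,e)<0$. Then $\dim X\geq p^2+1$, contrary to the hypothesis.

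Suppose that $A=B$. By the previous paragraph, we can choose an odd $k>0$ which is congruent to $1$ modulo every $g_i=\gcd(d_i)$ and which generates $\F_p^\times$. Proposition~\ref{prop:Psi} applies with $\delta'=\delta$. The map $\Psi_A$ separates $(A,j)$ from $(A,j')$ unless $j\equiv j'\bmod(p-1)$.

Suppose that $A\neq B$. Let $z_1,\dots,z_{|d|}$ be the standard characters of the maximal torus of $G$; each belongs to a vertex of $Q$. For $0\leq b\leq d$, put
\[\Gamma_b:=\sum_J\ \prod_{u\in J,\ u'\notin J}(1-z_u/z_{u'}),\]
where $J$ runs over the sets of indices with dimension vector $b$. This is Weyl-invariant, so it is a virtual representation of $G$. On $T_A$, the term for $J$ vanishes unless $J$ is a union of blocks of $A$. In that case its constant term is $1$. By Lemma~\ref{lem:tensor}, $\Gamma_b$ acts on $(A,j)$ by the coefficient of $y^b$ in
\[f_A:=\prod_i(1+y^{d_i})\in\Z[y_a:a\in I].\]

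It remains to show that $f_A\neq f_B$ modulo $p$. Otherwise $\prod_e(1+y^e)^{n_e}=1$ over $\F_p$, where the vectors $e$ are not divisible by $p$ and the integers $n_e$ are not all zero. After extracting $p$-th roots, we may assume that some $n_e$ is prime to $p$. Choose such an $e$ with $|e|$ minimal, and a vertex $a$ with $p\nmid e^a$. Take the logarithmic derivative with respect to $y_a\partial/\partial y_a$. The coefficient of $y^e$ is $n_ee^a$, which is non-zero in $\F_p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Localize at $p$. The ring $\mathcal{R}$ of homotopy classes of endomorphisms of $\K^\delta_{(p)}$ acts on the spectral sequence \eqref{eq:ss}. The $E_2$-page is the direct sum of the contributions of the summands $(A,j)$, and $\mathcal{R}$ acts on each contribution by scalars.

Suppose that $d_r$ is the first non-zero differential. It commutes with $\mathcal{R}$, so its components between separated summands vanish. By Lemma~\ref{lem:sep}, $r-1\geq2(p-1)$. The range of columns gives $r\leq\dim X+1<2p-2$, a contradiction. So the spectral sequence degenerates.

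Fix $i$ and put $K=\Kt_i(\bS(d;\delta))_{(p)}$. If $(A,j)$ and $(A,j')$ both contribute to $\mathrm{gr}\,K$, then
\[2|j-j'|\leq\dim X+1<2p-2.\]
So the finitely many contributing summands are pairwise separated. By interpolation, the image of $\mathcal{R}$ in $\mathrm{End}(\mathrm{gr}\,K)$ contains the projectors onto their contributions. The image of $\mathcal{R}$ in $\mathrm{End}(K)$ maps onto this ring with nilpotent kernel. Hence the projectors lift to a complete system of orthogonal idempotents of $K$ which preserve the filtration. Each of their images has a single graded piece, so $K\cong\mathrm{gr}\,K$. Collecting the terms of \eqref{eq:ss} of total degree $-i$ gives the stated formula.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we study small primes in two cases: the zero potential, and dimension one with a general potential.

\subsection{The zero potential}\label{sub:zero}
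Assume that $S^d_\delta=\{d\}$ and that simple representations of dimension $d$ exist. Put $D=\dim X$ and $\IC=\IC_{\{d\}}$. Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:MF} give a spectral sequence
\begin{equation}\label{eq:ss0}
\IH^*(X,\Z)[\beta^{\pm1}]\Longrightarrow\Kt_*(\M),
\end{equation}
in which only differentials of odd length can be non-zero.

Over the simple locus, $\pi\colon Y\to X$ is a bundle with fibre $\mathbb{P}^N$, where $N=\alpha|d|-1$. For a point $x$ of any other stratum $S$, Meinhardt--Reineke \cite[Theorem 1.4]{MR} proved that
\[\dim\pi^{-1}(x)-N<\tfrac12\operatorname{codim}S.\]
Put $C:=\pi_*\Z_Y[D]$, and let $i$ be the inclusion of the complement of the simple locus. The stalks and costalks of $C$ are the cohomology and homology of the fibres of $\pi$. So the inequality gives
\begin{equation}\label{eq:small}
i^*C[2N]\in{}^pD^{\leq-1},\qquad i^!C\in{}^pD^{\geq1}.
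\end{equation}
We also have $i^*\IC\in{}^pD^{\leq-1}$ and $i^!\IC\in{}^pD^{\geq1}$. Hence the unit and the trace map over the simple locus extend uniquely to maps
\begin{equation}\label{eq:unit}
\IC\to C,\qquad C[2N]\to\IC.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Since $Y$ is paved by affine spaces, $H^*(Y,\Z)$ and $K^*(Y)$ are free and concentrated in even degrees, and $K^0(Y)$ is generated by algebraic classes. By (M2), $\Kt_1(\M)=0$, and $\Kt_0(\M)$ is free and generated by the classes of objects of $\M$.

(i) Choose a vertex $a$ with $p\nmid d^a$. The line bundle $\det_a$ has degree $\pm d^a$ on the fibres $\mathbb{P}^N$. Insert multiplication by $c_1(\det_a)^N$ between the two maps \eqref{eq:unit}. The composition is the endomorphism $\pm(d^a)^N$ of $\IC$. So $\IC_{(p)}$ is a direct summand of $C_{(p)}$, and $\IH^*(X,\Z_{(p)})$ is a direct summand of $H^*(Y,\Z_{(p)})$. It is free and even, and \eqref{eq:ss0} degenerates at $p$ by parity.

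(ii) Put $v=\delta(d)\in\Z$. Since $S^d_\delta=\{d\}$, we have $\eta_\delta(d/p)\neq0$. On the other hand, the hypothesis gives
\[\eta_\delta(d/p)=\frac vp+\frac{p-1}2\,\chi(d/p,d/p)\equiv\frac vp\pmod\Z.\]
So $p\nmid v$. The scalars in $G$ act with weight $v$ on each generator $\Gamma$ of $\M$. Comparing weights on the character $\det\Gamma$ shows that $\gcd(d)$ divides $v\dim\Gamma$. Hence every class in $\Kt_0(\M)$ has rank divisible by $p$.

At a simple representation we have $q=0$, and by Proposition~\ref{prop:local} the stalk of $\K$ is generated by the class of a line bundle. So the edge map $\Kt_0(\M)\to\IH^0(X,\Z)=\Z$ is the rank, up to sign. It is not surjective at $p$. Therefore some differential out of $\IH^0$ is non-zero at $p$, and $\IH^{\mathrm{odd}}(X,\Z_{(p)})\neq0$. This group is torsion, by (i) applied to another prime.
\end{proof}

The extra condition for $p=2$ cannot be omitted. For the quiver with two loops, $d=2$ and $\delta=0$, we have $S^d_\delta=\{d\}$ and $X\cong\A^5$.

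\begin{remark}\label{rmk:cycle}
Keep the assumptions of this subsection, but allow any potential. By \eqref{eq:small}, $C_\Q\in{}^pD^{\geq0}$. So the component
\[\mathrm{ch}_j\colon\K\to\pi_*\Q_Y[2j]=C_\Q[2j-D]\]
of the Chern character vanishes on ${}^p\tau^{<D-2j}\K$. On ${}^p\tau^{\leq D-2j}\K$ it factors through a map $\IC\to C_\Q$. Restricting to the simple locus shows that this is the first map in \eqref{eq:unit}, which is split injective over $\Q$. Now apply $\Gamma(X,\phi^\T_{\Tr W}(-))$. We see that the filtration of Theorem~\ref{thm:main} rationalizes to the filtration by the degree of the Chern character, and that its graded pieces are identified by the leading term of the Chern character. These are the filtration and the cycle map of \cite{PT}, up to re-indexing.
\end{remark}

\subsection{A potential built from a lens space}

\begin{prop}\label{prop:lens}
Let $p$ be a prime, and let $Q$ be the quiver with one vertex and $4p+4$ loops. There is a potential $W$ such that $\Kt_*(\bS(1;0))$ has an element of order $p^2$, while the torsion of $H^*(X(1),\BPS^{\inv}_{1,0})$ is killed by $p$.
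\end{prop}

\begin{proof}
Put $n=2p+2$. A general $n$-tuple of forms of degree $p$ embeds $\mathbb{P}^p$ in $\mathbb{P}^{n-1}$. The affine cone $Z\subset\C^n$ over the image is homeomorphic to $\C^{p+1}/\mu_p$. Its link is the lens space $L=S^{2p+1}/\mu_p$. Choose forms $f_1,\dots,f_n$ of equal degree which cut out $Z$ set-theoretically, and put
\[W=\sum_{j=1}^ny_jf_j(x)\qquad\text{on }X(1)=\C^{2n}.\]

Here $\K$ is the constant sheaf $KU$. Let $\mathcal{E}$ be either $KU$ or $H\Z$. Since $W$ is homogeneous, \eqref{eq:wang} identifies $\Gamma(X(1),\phi_W^\T\mathcal{E})$ with the fibre of
\[W^*\colon\Gamma(\C^*,\mathcal{E})\to\Gamma(\{W\neq0\},\mathcal{E}).\]
The map $(W,x)\colon\{W\neq0\}\to\C^*\times(\C^n\setminus Z)$ is a bundle of affine spaces. By Alexander duality, $H^*(X(1),\phi_W^\T\mathcal{E})$ is therefore the sum of two shifted copies of the reduced $\mathcal{E}$-homology of $L$.

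The torsion of $H_*(L,\Z)$ is killed by $p$. By Poincar\'e duality,
\[K_1(L)\cong K^0(L)=\Z[t]/\big(t^p-1,(1-t)^{p+1}\big).\]
The torsion subgroup of this group is $\Z[\omega]/(1-\omega)^p$, where $\omega$ is a primitive $p$-th root of unity. The ideal $(p)$ equals $(1-\omega)^{p-1}$, so the class of $1$ has order $p^2$.
\end{proof}

\begin{thebibliography}{BDIKP}

\bibitem[Ad]{Ad} J.~F.~Adams, \emph{On the groups $J(X)$, II}, Topology \textbf{3} (1965).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bl]{Bl} A.~Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016).

\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. \textbf{5} (2018).

\bibitem[BD]{BD} M.~K.~Brown and T.~Dyckerhoff, \emph{Topological K-theory of equivariant singularity categories}, Homology Homotopy Appl. \textbf{22} (2020).

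\bibitem[BDIKP]{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo, and T.~P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem[BPT]{BPT} C.~Bu, T.~P\u{a}durariu, and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[DM]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

\bibitem[ER]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem[GS]{GS} M.~Groechenig and S.~Shen, \emph{Complex K-theory of moduli spaces of Higgs bundles}, arXiv:2212.10695.

\bibitem[HW]{HW} C.~Hone and G.~Williamson, \emph{Geometric extensions}, arXiv:2309.11780.

\bibitem[LT]{LT} M.~Land and G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. \textbf{190} (2019).

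\bibitem[LP]{LBP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990).

\bibitem[MR]{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem[Mo]{Mo} T.~Moulinos, \emph{Derived Azumaya algebras and twisted K-theory}, Adv. Math. \textbf{351} (2019).

\bibitem[Pa]{P} T.~P\u{a}durariu, \emph{Generators for K-theoretic Hall algebras of quivers with potential}, arXiv:2108.07919.

\bibitem[Pb]{P2} T.~P\u{a}durariu, \emph{Noncommutative resolutions and intersection cohomology for quotient singularities}, arXiv:2103.06215.

\bibitem[PTa]{PT} T.~P\u{a}durariu and Y.~Toda, \emph{Topological K-theory of quasi-BPS categories of symmetric quivers with potential}, arXiv:2309.08432.

\bibitem[PTb]{PTq} T.~P\u{a}durariu and Y.~Toda, \emph{Quasi-BPS categories for symmetric quivers with potential}, arXiv:2309.08425.

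\bibitem[PTc]{PT0} T.~P\u{a}durariu and Y.~Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\C^3$ (part I)}, Duke Math. J. \textbf{173} (2024).

\bibitem[PTd]{PTH} T.~P\u{a}durariu and Y.~Toda, \emph{Topological K-theory of quasi-BPS categories for Higgs bundles}, arXiv:2409.10800.

\bibitem[Pr]{Pr} A.~Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Sch]{Sch} J.~Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem[\v{S}V]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).

\bibitem[ZZ]{ZZ} Y.~Zhou and T.~Zhu, \emph{The K\"unneth formula for preprojective stacks and integral slope factorization for the twisted Hall product}, arXiv:2612.13185.

\end{thebibliography}

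\end{document}
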